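# Optimal limits on the bias of the leptonic CP phase from light sterile neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** A joint fit of short-baseline (SBL) and long-baseline (LBL) data found the estimate of the standard CP phase $\delta$ to be stable when one eV-scale sterile neutrino is added. We determine analytically how far this stability extends for any number of sterile states with arbitrary masses and phases. The controlling quantity is $\kappa=\sum_{j\ge4}|U_{ej}U_{\mu j}|$. We find that: i) in vacuum, at the order at which $\delta$ first enters, the CP asymmetry up to the first oscillation maximum fixes $\sin\delta$ within $\pm\kappa/\kappa_0$, with $\kappa_0\simeq0.030$, and no smaller interval is valid; ii) an explicit tower of sterile states attains this limit, and with $\kappa\le1.26\,\kappa_0$ it makes $\delta=0$ or $\pi$ reproduce both appearance spectra of maximal CP violation; iii) the bound extends to matter, including tau-sterile mixing, and for small expansion parameters the degeneracy can be made exact in any finite set of energy bins; iv) if all sterile splittings exceed $0.1\ \mathrm{eV}^2$, the vacuum bias of $\sin\delta$ is below $0.15$ for $\kappa\le0.02$, to all orders in the mixing.

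## I. Introduction

The phase $\delta$ of the 3-flavor mixing matrix is measured by comparing $\nu_\mu\to\nu_e$ with $\bar\nu_\mu\to\bar\nu_e$ at long baselines. For inverted ordering, the joint T2K and NO$\nu$A analysis places the CP-conserving values outside its $3\sigma$ interval [1], and a recent global fit disfavors them at $4.3\sigma$ [2]. These statements assume that only three neutrinos mix.

Klop and Palazzo showed that an eV-scale sterile state adds an interference term that can be as large as the one carrying $\delta$ [3]. Capozzi, Giunti, Laveder and Palazzo then fitted SBL and LBL data together in the 3+1 scheme, with $\theta_{34}=0$ [4]. They found that the preference for $\delta\simeq-\pi/2$ survives. They traced this to the fact that the new term is CP-even at the oscillation maximum. The SBL anomalies that motivated that mass scale have since lost support [5,6], so there is little reason to assume a particular sterile spectrum.

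The effect on $\delta$ has been studied numerically for one heavy state [7], for one very light state [8], and for non-unitary mixing, whose phase can imitate $\delta$ [9,10]. Analytic formulas for any number of states exist when their oscillations are averaged out [11,12]. The model-independent T-violation test of Ref. [13] likewise needs the new frequencies to be large. Closest in spirit to our approach, Bilenky, Giunti and Grimus used SBL data to bound the total LBL asymmetry in four-neutrino schemes [14]. To our knowledge, no bound on the bias of $\delta$ is known that covers every sterile spectrum and is shown to be optimal.

Here we derive such a bound and construct the models that saturate it. The mathematical idea is classical: the triangle-wave series behind M. Riesz's proof of Bernstein's inequality [15]. The work is analytic, and we perform no fit.

Section II sets up the 3+$N$ scheme. Sections III and IV treat short and long baselines. Section V specifies the comparison and the numerical inputs, Sec. VI contains the results, and Sec. VII concludes.

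## II. Theoretical framework

Let $U$ be a unitary $(3+N)\times(3+N)$ mixing matrix. The states $i=1,2,3$ are mostly active, and the index $j$ runs over the others. We define

$$
x_i=U_{ei}U_{\mu i}^*,\qquad r_i=\frac{\Delta m^2_{i1}}{\Delta m^2_{31}},\qquad \Delta=\frac{\Delta m^2_{31}L}{4E},\qquad \phi_i=2r_i\Delta . \tag{1}
$$

Thus $r_2\equiv\alpha$ and $r_3=1$, while the $r_j$ are arbitrary. We choose phases so that $x_3>0$, and set $\delta=\arg x_2$. The sterile mixing is measured by

$$
\Theta_\beta^2=\sum_j|U_{\beta j}|^2,\qquad \kappa=\sum_j|x_j|\le\Theta_e\Theta_\mu . \tag{2}
$$

For $N=1$ one has $\kappa=\tfrac12\sin2\theta_{\mu e}$.

Following Ref. [3], we count $x_3$ and $|U_{e3}|$ as order $\epsilon$, and $\alpha$ as order $\epsilon^2$. We take $\Theta_e,\Theta_\mu,\Theta_\tau=O(\epsilon)$. Then $\delta$ agrees with the phase $\delta_{13}$ of Ref. [4] up to $O(\epsilon)$. All remainders below are uniform in $N$ and in the sterile masses and phases, on any fixed window $|\Delta|\le T$.

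## III. Flavor conversion at short baselines

Where the standard frequencies are negligible,

$$
1-P_{\beta\beta}=4\sum_j|U_{\beta j}|^2\sin^2(\phi_j/2)+O(\epsilon^4). \tag{3}
$$

Once the sterile oscillations are averaged, the deficit is $2\Theta_\beta^2$ for every $N$. Electron and muon disappearance therefore bound $\kappa$ through Eq. (2). For states too light to oscillate at short distances, the same information must come from disappearance at larger $L/E$.

The survival probability at a near detector is $1-O(\epsilon^2)$ and is CP-even. Dividing by it changes the LBL appearance probability only at $O(\epsilon^4)$.

## IV. Flavor conversion at long baselines

We assume constant density, with equal numbers of electrons and neutrons. In units of $1/L$, the potential on the active flavors is $W=b\,\mathrm{diag}(1,-1,-1)$, where $b=\sqrt2G_FN_eL/2\le1$.

Let $P(\Delta)$ be the $\nu_\mu\to\nu_e$ probability. Complex conjugation of the evolution equation shows that the antineutrino probability is $P(-\Delta)$, at the same $b$. One function on $[-T,T]$ thus describes both beams.

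Let $G(s)$ and $S(s)$ be the active $3\times3$ blocks of the evolution operator at distance $sL$, in vacuum and in matter. Since $W$ acts only on active flavors, we have exactly

$$
S(s)=G(s)-i\int_0^sG(s-s')\,W\,S(s')\,ds' . \tag{4}
$$

Write $g(\phi)=e^{-i\phi}-1$ and let $\perp$ denote the $(\mu,\tau)$ block. Let $n$ be the unit vector along $U_{\perp3}=(U_{\mu3},U_{\tau3})^T$, with $|n_\mu|\equiv s_{23}$ and $|n_\tau|\equiv c_{23}$. Unitarity and $|g|\le2$ give

$$
\begin{aligned}
G_{ee}&=1+O(\epsilon^2),\qquad G_{\perp\perp}=1+nn^\dagger g(2\Delta s)+O(\epsilon^2),\\
G_{e\perp}&=\sum_{i\ge2}U_{ei}U_{\perp i}^\dagger\,g(\phi_is)=O(\epsilon),\qquad G_{\perp e}=O(\epsilon).
\end{aligned}\tag{5}
$$

These estimates involve no sterile mass. Grönwall's inequality applied to Eq. (4) gives $S_{e\perp}=O(\epsilon)$ and $S_{\perp\perp}=e^{ibs}[1+nn^\dagger g(2\Delta s)]+O(\epsilon^2)$. Substituting the leading terms of $G_{ee}$ and $S_{\perp\perp}$ in the $e\perp$ block of Eq. (4) therefore changes $S_{e\perp}$ by a uniform $O(\epsilon^3)$.

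We solve the resulting equation with the Laplace transform that maps $e^{-i\lambda s}$ to $1/(z-\lambda)$:

$$
\hat S_{e\perp}=\frac{z}{z-b}\,\hat G_{e\perp}\left[(1-nn^\dagger)\frac{z}{z+b}+nn^\dagger\frac{z-2\Delta}{z-2\Delta+b}\right]. \tag{6}
$$

Inverting at $s=1$, we obtain

$$
S_{e\mu}=\sum_{i\ge2}\left[x_iK(\phi_i)+y_iM(\phi_i)\right]+O(\epsilon^3),\qquad y_i=U_{ei}\,(U_{\perp i}^\dagger n)\,n_\mu^*, \tag{7}
$$

with

$$
K(\phi)=g(\phi)-b\int_0^1\sin[b(1-s)]\,g(\phi s)\,ds, \tag{8}
$$

$$
M(\phi)=ib\int_0^1e^{ib(1-s)}\,g\big(2\Delta(1-s)\big)\,\phi\,\frac{e^{-i\phi s}-e^{-ibs}}{\phi-b}\,ds. \tag{9}
$$

Tau mixing enters only through $y_j$. By the Cauchy–Schwarz inequality,

$$
\kappa_y\equiv\sum_j|y_j|\le s_{23}\Theta_e\,(s_{23}\Theta_\mu+c_{23}\Theta_\tau). \tag{10}
$$

For $i=3$ we have $y_3=x_3$ and $K+M=-2iae^{-i\Delta}$, where

$$
a(\Delta)=\Delta\,\frac{\sin(\Delta-b)}{\Delta-b}.
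$$

For $i=2$, orthogonality of the columns of $U$ gives $y_2=O(\epsilon)$, while $M=O(\epsilon^2)$ and $K=-2i\alpha\Delta\sin b/b+O(\epsilon^4)$. Hence

$$
P=4x_3^2a^2+4x_3a\,Q+O(\epsilon^4), \tag{11}
$$

$$
Q=2\alpha\Delta\frac{\sin b}{b}\,\mathrm{Re}(x_2e^{i\Delta})-\sum_j\mathrm{Im}\left\{e^{i\Delta}\left[x_jK(\phi_j)+y_jM(\phi_j)\right]\right\}. \tag{12}
$$

For $b=0$ and one averaged state, $K\to-1$, and we recover the three terms used in Refs. [3,4].

In vacuum, the CP asymmetry $D=P(\Delta)-P(-\Delta)$ is

$$
D=-8x_3\sin\Delta\Big\{2\alpha|x_2|\,\Delta\sin\Delta\,\sin\delta+\sum_j\mathrm{Im}\,x_j\big[\cos((2r_j-1)\Delta)-\cos\Delta\big]\Big\}+O(\epsilon^4). \tag{13}
$$

Imitating $\sin\delta$ thus means building $\Delta\sin\Delta$ out of cosines. The mixing required is the sum of the moduli of the coefficients.

## V. Inputs and details of the analysis

We compare a 3+$N$ model of phase $\delta$ with a 3-flavor model of phase $\delta^0$. They share the two standard splittings. Their values of $|x_2|$ and $x_3$ may differ by relative $O(\epsilon)$, which leaves $\theta_{23}$ free to absorb the CP-even sterile effects. We write $\eta=|\sin\delta-\sin\delta^0|$ for the bias.

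The oscillation maxima lie at $\Delta_m=(2m+1)\pi/2$, with $m=0,1,\dots$. The size of the solar amplitude there is

$$
\kappa_m=(2m+1)\,\pi|\alpha|\,|x_2| . \tag{14}
$$

For numbers we use $|\alpha|=0.030$, $|x_2|=0.32$ and $x_3=0.104$, rounded from Ref. [2] with $\theta_{23}=45^\circ$. This gives $\kappa_0\simeq0.030$. We take $b=0.074$ for T2K and $b=0.22$ for NO$\nu$A.

We use two benchmarks. The value $\kappa=0.02$ lies in the range preferred by the fit of Ref. [4]. The value $\kappa=0.005$ corresponds to $\sin^22\theta_{\mu e}=10^{-4}$. In both we set $\Theta_e=\Theta_\mu=\sqrt\kappa$ and $\Theta_\tau=0.24$. These are illustrative inputs, since the published limits [5,6] depend on the mass and assume $N=1$.

## VI. Results

### A. The mixing needed to shift $\delta$

Suppose that the two models give the same $P(\pm\Delta_m)$ up to $O(\epsilon^4)$. With $v=b/\Delta_m$, we claim that

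$$
\boxed{\ \kappa_m\frac{\sin b}{b}\,\eta\ \le\ \frac{2-\cos b}{\sqrt{1-v^2}}\,\kappa+\frac{4b(2+b)}{\pi}\,\kappa_y+O(\epsilon^3)\ } \tag{15}
$$

for all $N$, masses and phases.

By Eq. (11), equality of the probabilities implies

$$
2a\,(x_3-x_3^0)+Q-Q^0=O(\epsilon^3)\qquad\text{at }\Delta=\pm\Delta_m .
$$

We add these two relations with weights $p_\pm=(1\mp v)/2$. Since $p_\pm a(\pm\Delta_m)=\pm\tfrac12\sin\Delta_m\cos b$, the unknown shift of $x_3$ cancels.

The solar term of $Q$ is the same at both points and gives the left side of Eq. (15). Using $K(-\phi)=K(\phi)^*$, the $K$ term of state $j$ contributes, up to a sign,

$$
v\,\mathrm{Re}\,x_j\,\mathrm{Re}\,K+\mathrm{Im}\,x_j\,\mathrm{Im}\,K . \tag{16}
$$

This is at most $|x_j|\,\|K\|$ in modulus, for the norm $\|K\|^2=v^2(\mathrm{Re}\,K)^2+(\mathrm{Im}\,K)^2$. Maximizing over $\cos\phi$ gives

$$
\|g\|^2=v^2(1-\cos\phi)^2+\sin^2\phi\le\frac1{1-v^2}.
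$$

The integral in Eq. (8) has total weight $1-\cos b$, so $\|K\|\le(2-\cos b)/\sqrt{1-v^2}$.

In Eq. (9), writing $\phi=(\phi-b)+b$ shows that the product of $\phi$ and the fraction has modulus at most $2+b$. Also $\int_0^1|g(2\Delta_ms)|\,ds=4/\pi$. Thus $|M|\le4b(2+b)/\pi$. Summing over $j$ proves Eq. (15).

In vacuum only the asymmetry is needed. Equation (13) gives directly

$$
\kappa_m\,\eta\le\sum_j|\mathrm{Im}\,x_j|\,|\sin(2r_j\Delta_m)|\le\kappa, \tag{17}
$$

up to $O(\epsilon^3)$. Perfect energy resolution is not required. If $D/\sin\Delta$ is averaged over $|\Delta-\Delta_m|\le h<\pi/2$, then $\cos\Delta$ averages to zero and every other cosine stays bounded by one. The bound $\kappa_m\eta\le\kappa$ then holds with $\kappa_m$ multiplied by $\sin h/h$.

### B. Sterile spectra that attain the bound

**Construction.** For $|\Delta|\le T$, the Fourier series of the triangle wave reads

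$$
\Delta=\sum_{k\ge0}c_k\sin\omega_k\Delta,\qquad \omega_k=\frac{(2k+1)\pi}{2T},\qquad c_k=\frac{8T(-1)^k}{\pi^2(2k+1)^2}. \tag{18}
$$

Here $\sum|c_k|=T$ and $C\equiv\sum c_k\simeq0.7425\,T$.

Put $d=|x_2|(e^{i\delta^0}-e^{i\delta})$. For normal ordering, introduce one pair of states for each $k$, and one further state:

$$
(r,x)=\Big(\frac{\omega_k}2,\ \alpha c_kd\Big),\qquad\Big(1+\frac{\omega_k}2,\ \alpha c_kd^*\Big),\qquad\Big(\frac12,\ -2\alpha C\,\mathrm{Re}\,d\Big). \tag{19}
$$

Since $\sum_jx_j=0$,

$$
\sum_jx_je^{i\Delta}g(\phi_j)=2\alpha\,\mathrm{Re}(de^{i\Delta})\sum_kc_ke^{-i\omega_k\Delta}-2\alpha C\,\mathrm{Re}\,d . \tag{20}
$$

By Eq. (18), the imaginary part is $-2\alpha\Delta\,\mathrm{Re}(de^{i\Delta})$. Inserted in Eq. (12) with $b=0$, it replaces $\delta$ by $\delta^0$. Both the neutrino and the antineutrino spectrum are therefore reproduced on the whole window, with no change of $\theta_{23}$. The mixing used is

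$$
\kappa\le2|\alpha|\,\big(T|d|+C\,|\mathrm{Re}\,d|\big). \tag{21}
$$

For inverted ordering, replace each $(r,x)$ by $(1-r,-x^*)$, which leaves the imaginary part unchanged. In either ordering, all the new states are heavier than the lightest standard one. Keeping $O(1/\epsilon)$ pairs changes $P$ only at $O(\epsilon^4)$, so $N$ may be finite.

These couplings come from a unitary matrix. Let $U_0$ be a 3-flavor matrix with phase $\delta$, and take

$$
U=\exp\begin{pmatrix}0&X\\-X^\dagger&0\end{pmatrix}\begin{pmatrix}U_0&0\\0&1\end{pmatrix},\qquad X_{ej}=\sqrt{|x_j|},\quad X_{\mu j}=\frac{x_j^*}{\sqrt{|x_j|}} . \tag{22}
$$

Choose $X_{\tau j}$ so that $X_{\perp j}$ is orthogonal to $(U_0)_{\perp3}$. Then $x_3$ is changed only at $O(\epsilon^3)$ and $x_2$ at $O(\epsilon^2)$. Up to $O(\epsilon^4)$, the $x_j$ take the required values, $\kappa_y=0$, and $\Theta_e\Theta_\mu=\kappa$.

**Optimality.** The part of $d$ that is real contributes a term odd in $\Delta$ to $Q$, which drops out of $D$. To match the asymmetry alone we may thus replace $d$ by $i\,\mathrm{Im}\,d$. For $T=\Delta_m$, Eq. (21) then gives $\kappa\le\kappa_m\eta$. Together with Eq. (17), this proves our main result.

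> In vacuum and at order $\epsilon^3$, some 3+$N$ model with phase $\delta$ and mixing at most $\kappa$ reproduces the CP asymmetry of the 3-flavor model on $|\Delta|\le\Delta_m$ if and only if
> $$|\sin\delta-\sin\delta^0|\le\kappa/\kappa_m . \tag{23}$$

Since Eq. (22) saturates Eq. (2), the result is also optimal in terms of $\Theta_e\Theta_\mu$. For a window ending between two maxima, the threshold lies between $\kappa_m$ of the last maximum included and $2|\alpha||x_2|T$.

If $\delta=-\delta^0$, then $d$ is already imaginary. The same threshold $2\kappa_m|\sin\delta^0|$ is then necessary and sufficient for reversing the sign of the phase in both spectra.

Next take $\delta^0=\pm\pi/2$, $\delta=0$ or $\pi$, and $T=\pi/2$. The states lie at $r=\frac12,\frac32,\frac52,\dots$, and those of equal mass can be merged by adding their couplings. In units of $|\alpha x_2|$, the first three moduli are $1.656$, $1.812$ and $0.213$, and the rest sum to less than $0.275$. The least mixing with which a CP-conserving $\delta$ imitates both spectra of maximal CP violation therefore lies between $\kappa_0$ and $1.26\,\kappa_0$.

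Two states already come close. For imaginary $d$, a single pair with $\omega=1/2$ and $c=\pi/\sqrt2$ replaces $\Delta$ by $c\sin(\Delta/2)$. This is accurate to 12% for $|\Delta|\le2\pi/3$, and it costs $\kappa=\sqrt2\,\kappa_0\eta$.

**Matter and higher orders.** In matter the $y_j$ terms of Eq. (22) are negligible. The integral in Eq. (8) has weight $1-\cos b$, so the mismatch in $P$ is $O(\epsilon^4+b^2\epsilon^3)$.

This remainder can be removed exactly in binned data. Let $w_1,\dots,w_B$ be linearly independent integrable response functions on $[-T,T]$, with observables $\int w_lP\,d\Delta$. In vacuum at order $\epsilon^3$, one more state $(r,x)$ changes them by

$$
-4x_3\int w_l\,\sin\Delta\;\mathrm{Im}\big[xe^{i\Delta}g(2r\Delta)\big]\,d\Delta .
$$

These vectors span $\mathbb R^B$ as $x$ ranges over $\mathbb C$ and $r$ over the physical half-line. Otherwise, for some nonzero combination $w$ of the $w_l$, the Fourier transform of $we^{i\Delta}\sin\Delta$ would be constant on a half-line. It is entire and vanishes at infinity, so it would vanish identically, which is a contradiction.

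We can therefore add $B$ states, with couplings of size $O(\epsilon^2|\xi|)$, that shift the observables by $\epsilon^3\xi$ for $\xi\in\mathbb R^B$. Build $U$ as in Eq. (22). The exact mismatch in matter is $\epsilon^3[\xi+f(\xi)]$, where $f$ is continuous and

$$
|f(\xi)|\le A\,(\epsilon+b^2+b|\xi|)\qquad\text{for }|\xi|\le1 .
$$

The constant $A$ depends on the bins. For small $\epsilon$ and $b$, the map $-f$ sends the ball $|\xi|\le2A(\epsilon+b^2)$ into itself. Brouwer's theorem then gives a $\xi$ with zero mismatch. The degeneracy is thus exact in every bin, with finite $N$, at an extra cost $O(\epsilon^3+b^2\epsilon^2)$ in $\kappa$.

### C. Bounds to all orders and the role of the mass gap

In vacuum the amplitude is exactly $\sum_{i\ge2}x_i\,g(\phi_i)$, so

$$
D=-4\sum_{2\le i<l}\mathrm{Im}(x_ix_l^*)\,\lambda(r_i,r_l),\qquad \lambda(r,r')=\sin2r\Delta-\sin2r'\Delta+\sin2(r'-r)\Delta . \tag{24}
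$$

The $(2,3)$ term is $-4|x_2|x_3\lambda(\alpha,1)\sin\delta$. In this subsection we define the all-orders bias $\eta$ as the sum of the other terms divided by $4|x_2|x_3\lambda(\alpha,1)$, in modulus.

**Arbitrary masses.** At $\Delta=\pi/2$, with $\phi=\pi r$,

$$
\begin{aligned}
\lambda(\alpha,1)&=2\sin\pi\alpha,\qquad\lambda(1,r)=-2\sin\phi,\\
\lambda(\alpha,r)&=\sin\pi\alpha\,(1-\cos\phi)-(1-\cos\pi\alpha)\sin\phi .
\end{aligned}
$$

Set $\tilde\kappa_0=|x_2\sin\pi\alpha|$ and $Y=2x_3+|x_2|(1-\cos\pi\alpha)$. The $(2,j)$ and $(3,j)$ terms together are at most $4|x_j|\,[Y|\sin\phi_j|+\tilde\kappa_0(1-\cos\phi_j)]$.

The purely sterile terms form the difference of two squared amplitudes, each of modulus at most $2\kappa$. Maximizing over $\phi_j$, we obtain

$$
\eta\le\frac{\kappa}{\tilde\kappa_0}\cdot\frac{\tilde\kappa_0+\kappa+\sqrt{\tilde\kappa_0^2+Y^2}}{2x_3}. \tag{25}
$$

With our inputs the second factor is $1.16+4.8\kappa$. For $\kappa\le0.023$, no sterile spectrum can supply the full asymmetry of maximal CP violation.

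**A mass gap.** Now let $|r_j|\ge R\ge2$ for all $j$, and put $\zeta=3/[\pi(R-1)]$. Average the numerator and denominator of $\eta$ uniformly over $\pi/3\le\Delta\le2\pi/3$, which is $0.45$–$0.9$ GeV in T2K. Then

$$
\chi(r)\equiv\langle\sin2r\Delta\rangle=\frac{3}{\pi r}\sin\pi r\,\sin\frac{\pi r}3 .
$$

We have $\chi(1)=0$ and $|\chi(\alpha)|\le\pi|\alpha|$. For $|r|\ge R-1$, we have $|\chi|\le\zeta$ and $|\chi'|\le2\pi\zeta$. It follows that

$$
|\langle\lambda(1,r_j)\rangle|\le2\zeta,\qquad|\langle\lambda(\alpha,r_j)\rangle|\le\pi|\alpha|(1+2\zeta).
$$

In the purely sterile terms, the first two sines of $\lambda$ contribute at most $4\zeta\kappa^2$. The third gives $|\sum_jx_je^{-i\phi_j}|^2-|\sum_jx_je^{i\phi_j}|^2$, which is at most $\kappa^2$ in modulus.

Finally, $|\langle\lambda(\alpha,1)\rangle|=|\chi(\alpha)+\chi(1-\alpha)|\ge1.8\,\pi|\alpha|$ for $\alpha=\pm0.030$. Therefore

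$$
\eta\le\frac{\kappa}{1.8\,x_3}\left[1+2\zeta\Big(1+\frac{x_3}{\kappa_0}\Big)+\frac{\kappa\,(1+4\zeta)}{4\kappa_0}\right]. \tag{26}
$$

For large $R$, the gap lowers the scale of the bias from $\kappa/\kappa_0$ to about $\kappa/2x_3$. This accounts for the stability seen in Ref. [4] and extends it to every $N$. One very heavy state with $x_4$ orthogonal to $x_2$ in the complex plane attains the prefactor of Eq. (26) within 3%.

For averaged states the matter contribution also has a closed form. Dropping the poles at $z=\phi_j\to\infty$ in Eq. (6) gives

$$
K\to-\cos b,\qquad K+M\to-e^{-i\Delta}\,[\cos(\Delta-b)+ia].
$$

The combination used in Sec. VI A, at the first maximum and at order $\epsilon^3$ in $P$, then yields

$$
\kappa_0\frac{\sin b}{b}\,\eta=\frac{2b}{\pi}\,\Big|\cos b\;\mathrm{Re}\sum_j(x_j-y_j)+\sin b\;\mathrm{Im}\sum_jy_j\Big| . \tag{27}
$$

Here $\sum_j|x_j-y_j|$ obeys Eq. (10) with $s_{23}$ and $c_{23}$ exchanged. Table I evaluates the bounds.

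**Table I.** Upper bounds on the bias of $\sin\delta$ at the first maximum, for any $N$ and any phases, with the inputs of Sec. V.

| Sterile spectrum | Medium | Order in $P$ | Eq. | $\kappa=0.02$ | $\kappa=0.005$ |
|---|---|---|---|---|---|
| arbitrary (bound attained) | vacuum | $\epsilon^3$ | (23) | 0.67 | 0.17 |
| arbitrary | vacuum | all | (25) | 0.84 | 0.20 |
| arbitrary | T2K | $\epsilon^3$ | (15) | 0.85 | 0.24 |
| arbitrary | NO$\nu$A | $\epsilon^3$ | (15) | 1.3 | 0.41 |
| splittings above $0.1\ \mathrm{eV}^2$ ($R=40$) | vacuum | all | (26) | 0.15 | 0.034 |
| averaged | T2K | $\epsilon^3$ | (27) | 0.05 | 0.02 |
| averaged | NO$\nu$A | $\epsilon^3$ | (27) | 0.16 | 0.07 |

## VII. Conclusions

We have replaced the numerical observation that $\delta$ is stable in one 3+1 scenario by a criterion valid for every weakly mixed sterile spectrum. In vacuum at leading order, the CP asymmetry determines $\sin\delta$ within exactly $\pm\kappa/\kappa_m$. Towers starting near the atmospheric splitting attain this limit and can hide in both appearance spectra. A mass gap reduces the possible bias several times.

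The criterion sets a target for disappearance searches. To guarantee a bias below $0.1$ from the first maximum, with no assumption on the masses, one needs $\kappa\lesssim0.003$. This corresponds to $\sin^22\theta_{\mu e}\lesssim3.6\times10^{-5}$. At leading order, reaching the second maximum relaxes the requirement on $\kappa$ by a factor of three, and that on $\sin^22\theta_{\mu e}$ by nine.

These results have limits. Optimality is proved in vacuum at order $\epsilon^3$, and the matter bound (15) is not claimed to be sharp. The exact binned degeneracy is established for sufficiently small $\epsilon$ and $b$, and we have not verified that the physical values are small enough for a given binning. At full strength the towers imply percent-level disappearance, which the 3+1 limits of Ref. [6] disfavor. Turning our bounds into confidence levels requires a 3+$N$ analysis of those data. We have not addressed the mass ordering or the octant of $\theta_{23}$.

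## References

[1] T2K and NOvA Collaborations, Nature **646**, 818 (2025), arXiv:2510.19888.

[2] M. Beccaria, D. V. Forero, P. Martínez-Miravé, C. A. Ternes, M. Tórtola and J. W. F. Valle, arXiv:2612.18488.

[3] N. Klop and A. Palazzo, Phys. Rev. D **91**, 073017 (2015), arXiv:1412.7524.

[4] F. Capozzi, C. Giunti, M. Laveder and A. Palazzo, arXiv:1612.07764.

[5] MicroBooNE Collaboration, Nature **648**, 64 (2025), arXiv:2512.07159.

[6] MINOS+ and Daya Bay Collaborations, arXiv:2002.00301.

[7] R. Gandhi, B. Kayser, M. Masud and S. Prakash, arXiv:1508.06275; D. Dutta, R. Gandhi, B. Kayser, M. Masud and S. Prakash, arXiv:1607.02152.

[8] A. de Gouvêa, G. Jusino Sánchez and K. J. Kelly, arXiv:2204.09130.

[9] O. G. Miranda, M. Tórtola and J. W. F. Valle, arXiv:1604.05690; S.-F. Ge, P. Pasquini, M. Tórtola and J. W. F. Valle, arXiv:1605.01670.

[10] D. V. Forero, C. Giunti, C. A. Ternes and M. Tórtola, arXiv:2103.01998; P. Singh, A. Naqvi, S. Yadav, R. B. Singh and J. Singh, arXiv:2607.06108.

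[11] A. Dighe and S. Ray, arXiv:0709.0383.

[12] C. S. Fong, H. Minakata and H. Nunokawa, arXiv:1609.08623; M. Blennow et al., arXiv:1609.08637.

[13] T. Schwetz and A. Segarra, arXiv:2106.16099.

[14] S. M. Bilenky, C. Giunti and W. Grimus, arXiv:hep-ph/9705300.

[15] M. Riesz, Jahresber. Deutsch. Math.-Verein. **23**, 354 (1914); R. P. Boas, *Entire Functions* (Academic Press, 1954), Ch. 11.
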